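\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\Fc}{\mathcal F}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\one}{\mathbf 1}

\title[Analytic sets and H\"older regularity]{Analytic sets are the only obstruction to H\"older regularity on large sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

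\begin{abstract}
Let $F$ be a holomorphic self-map of a compact complex manifold and $\mu$ an ergodic measure with positive Lyapunov exponents. We show that $\mu$ is H\"older regular, in the pluripotential sense, on sets of measure arbitrarily close to one if and only if its unstable conditional measures vanish on analytic hypersurfaces. No entropy threshold is involved. We also treat measures having non-positive exponents. A mixing repeller is pluripolar only if it locally lies in an analytic hypersurface. For a very general endomorphism of $\PP^2(\C)$, every Gibbs measure on every infinite mixing repeller is the Monge--Amp\`ere measure of a H\"older continuous potential.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected compact complex manifold of dimension $k\ge1$ and let $F\colon X\to X$ be holomorphic. The basic example is an endomorphism of $\PP^k=\PP^k(\C)$ of algebraic degree $d\ge2$. Its measure of maximal entropy is the Monge--Amp\`ere measure of a H\"older continuous potential \cite{DS10}, or equivalently has a H\"older continuous super-potential \cite{DN14}. Bianchi and He \cite{BH26} recently proved that every ergodic measure of entropy larger than $(k-1)\log d$ has the same property after restriction to compact sets of measure close to one. Such a measure therefore vanishes on pluripolar sets, which answers a question of de Th\'elin and Vigny \cite{dTV15}.

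The bound $(k-1)\log d$ is sharp, since it is the entropy of an invariant hypersurface. It does not, however, tell us which invariant measures are regular. For $k=1$ this is decided by the dimension of the measure. For $k\ge2$ no such metric criterion is available: a complex hypersurface is pluripolar, while a smooth real curve need not be \cite{DF82}. We show that, for expanding measures, the only obstruction to regularity comes from analytic sets, whatever the entropy.

\subsection{A characterization of H\"older regularity on large sets}
We abbreviate plurisubharmonic to psh. A compactly supported finite positive measure $\eta$ on a complex manifold $Z$ is \emph{$\beta$-H\"older} if, for all open sets $D'\Subset D\Subset Z$, there is a constant $C$ such that
\begin{equation}\label{eq:holder}
\int_{D'}|u-v|\,d\eta\le C\|u-v\|_{L^1(D)}^{\beta}\bigl(\|u\|_{L^1(D)}+\|v\|_{L^1(D)}\bigr)^{1-\beta}
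\end{equation}
for all psh functions $u,v\in L^1(D)$. This property is local. It is preserved by biholomorphisms and finite sums, and passes to smaller measures. A H\"older measure vanishes on pluripolar sets. On a compact K\"ahler manifold it has a H\"older continuous super-potential. By \cite{DN14} it is then moderate and, after normalization, the Monge--Amp\`ere measure of a H\"older continuous potential.

A probability measure $\mu$ is \emph{H\"older on large sets} if there is $\beta>0$ such that, for every $\theta>0$, the restriction of $\mu$ to some compact set of measure larger than $1-\theta$ is $\beta$-H\"older.

In what follows, $\mu$ is an ergodic $F$-invariant probability measure with $\log|\Jac F|\in L^1(\mu)$. This integrability is automatic if all Lyapunov exponents are positive or if $F$ is an automorphism. The natural extension of $\mu$ has conditional measures along the unstable manifolds; see Section \ref{subsec:boxes}. Our main result is the following.

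\begin{theorem}\label{thm:main}
Assume that all Lyapunov exponents of $\mu$ are positive. The following are equivalent.
\begin{enumerate}
\item Almost every unstable conditional measure vanishes on all local analytic hypersurfaces.
\item $\mu$ is H\"older on large sets.
\item There is a set $A$ with $\mu(A)>0$ such that, for every holomorphic function $h\not\equiv0$ on a connected open set $U\subset X$ and every $U'\Subset U$, we have $\mu(A\cap U'\cap\{|h|\le\varepsilon\})=O(\varepsilon^\alpha)$ for some $\alpha=\alpha(h,U')>0$.
\end{enumerate}
\end{theorem}

In (i), the conditional measures cannot be replaced by $\mu$ itself; see Section \ref{subsec:examples}.

When (i) fails, or when some exponents are not positive, regularity still holds along suitable submanifolds. Let $m(\mu)$ be the least integer $m$ such that, with positive probability, the unstable conditional measure gives mass to some locally closed $m$-dimensional complex submanifold of the unstable manifold.

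\begin{theorem}\label{thm:leafwise}
There is $\beta>0$ such that almost every unstable conditional measure of $\mu$ is a countable sum of measures, each of which is $\beta$-H\"older on a complex submanifold of dimension $m(\mu)$. If $F$ is an endomorphism of $\PP^k$ of degree $d\ge2$, then $h_\mu(F)\le m(\mu)\log d$.
\end{theorem}

\begin{corollary}\label{cor:poles}
Let $F$ be an endomorphism of $\PP^k$ of degree $d\ge 2$ and assume that $h_\mu(F)>(p-1)\log d$, where $1\le p\le k$. If $u$ is psh on an open set and $\mu(\{u=-\infty\})>0$, then $\{u=-\infty\}$ contains a complex submanifold of dimension $p$.
\end{corollary}

Thus a pole set containing no analytic disc carries no entropy. If $h_\mu(F)>(k-1)\log d$, all exponents are positive \cite{dT08,Dup12} and $m(\mu)=k$. We then recover the main theorem of \cite{BH26}, though without the explicit value of $\beta$ given there.

\subsection{Repellers and saddle measures}
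By a \emph{repeller} we mean a compact, locally maximal invariant set of a holomorphic map, on which the map is uniformly expanding and topologically mixing. The map need only be defined near the set. We also consider attractors $K=\bigcup f_i(K)$ of finite families of injective holomorphic contractions of an open subset of $\C^k$, with no separation condition. In both cases, a \emph{Gibbs measure} is the image under the symbolic coding of the equilibrium state of a H\"older continuous function.

\begin{theorem}\label{thm:repeller}
Let $K$ be a repeller or an attractor as above. Then either $K$ is contained, near each of its points, in an analytic hypersurface, or every Gibbs measure on $K$ is H\"older. In particular, $K$ is pluripolar if and only if the first alternative holds.
\end{theorem}

Here no restriction to a large set is needed, and the dimension of $K$ may be arbitrarily small. On $\PP^2$ the first alternative is exceptional.

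\begin{theorem}\label{thm:generic}
Let $F$ be an endomorphism of $\PP^2$ of degree $d\ge2$ whose coefficients are algebraically independent over $\mathbb Q$. Then every Gibbs measure on every infinite repeller of an iterate of $F$ is H\"older. In particular, no such repeller is pluripolar.
\end{theorem}

For automorphisms of surfaces, Bianchi and He show that ergodic measures of positive entropy vanish on pluripolar sets, and they point out that their argument is limited to dimension two \cite[Section 5]{BH26}. The next statement holds in every dimension.

\begin{theorem}\label{thm:saddle}
Let $F$ be an automorphism of $X$. Assume that $\mu$ has positive and negative exponents, and no zero exponent. Assume also that almost all stable and unstable conditional measures vanish on the local analytic hypersurfaces of the manifolds carrying them. Then $\mu$ is H\"older on large sets.
\end{theorem}

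We do not prove a converse to Theorem \ref{thm:saddle}, nor an analogue of Theorem \ref{thm:generic} for $k\ge3$.

\subsection{Proof strategy}
As in \cite{BH26}, we pull a psh function back by the inverse branches along an orbit and show that its oscillation decays exponentially. In \cite{BH26} the decay comes from a cohomological bound on the total mass of the pulled-back currents, and this is the origin of the threshold. Our argument is local.

By Siu's theorem \cite{Siu74}, a psh function has zero Lelong number almost everywhere for any measure that vanishes on analytic sets. Compactness makes this uniform in the function. We apply this fact afresh at every step of the orbit, to the renormalized function and to the conditional law of the point given its past. Outside an exponentially small set, the renormalized function then has small slope at a definite proportion of the steps. An elementary lemma on sequences turns this into exponential decay.

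The idea of showing that a doubling index drops at most locations, and then iterating, comes from the work of Logunov and Malinnikova on elliptic equations \cite{LM18}. Self-similarity was used to bound the mass near hyperplanes by Kleinbock, Lindenstrauss and Weiss \cite{KLW04} and by Urba\'nski \cite{Urb05}.

For Theorem \ref{thm:generic}, we continue an invariant local curve to a global one-dimensional dynamical system, in the spirit of Inou \cite{Ino11}. Its multipliers turn out to have algebraic degrees that are too small for the monodromy results of Fakhruddin \cite{Fak14}.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} contains the potential-theoretic lemmas and the input from Pesin theory. The renormalization criterion is proved in Section \ref{sec:criterion}. Section \ref{sec:applications} derives from it all the results above except Theorem \ref{thm:saddle}, which is the subject of Section \ref{sec:saddle}.

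\section{Preliminaries}\label{sec:prelim}
We denote by $\B$ the unit ball of $\C^q$ and by $r\B$ the concentric ball of radius $r$.

\subsection{Potential-theoretic estimates}
For a psh function $u$, the quantity $\sup_{B(x,r)}u$ is a convex increasing function of $\log r$. Its slope at $-\infty$ is the Lelong number of $u$ at $x$. By Hartogs' lemma, it depends continuously on $(u,x)$ for the $L^1_{\rm loc}$ topology; see \cite[Appendix A]{DS10} for background. If $D'\Subset D\subset\C^m$ are balls and $\|u\|_{L^1(D)}\le1$, convexity gives
\begin{equation}\label{eq:linear}
-C|\log r|\le\sup_{B(x,r)}u\le C\qquad\text{for } x\in D' \text{ and } r\le r_0,
\end{equation}
where $C$ and $r_0$ depend only on $D'$ and $D$.

\begin{lemma}\label{lem:sup}
Let $\eta$ be a finite positive measure on $D'$. Suppose that
$$\int\Bigl(\sup_{B(x,r)}u-u(x)\Bigr)d\eta(x)\le Cr^\alpha$$
for all $r\le r_0$ and all psh $u$ with $\|u\|_{L^1(D)}\le1$. Then \eqref{eq:holder} holds with $\beta=\alpha/(\alpha+2m)$.
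\end{lemma}

\begin{proof}
By homogeneity we may assume that $\|u\|_{L^1(D)}+\|v\|_{L^1(D)}=1$. Set $t:=\|u-v\|_{L^1(D)}$. The mean of $u$ on $B(x,r)$ lies between $u(x)$ and $\sup_{B(x,r)}u$, and likewise for $v$. The two means differ by $O(r^{-2m}t)$. Hence $\int|u-v|\,d\eta=O(r^\alpha+r^{-2m}t)$, and we take $r=r_0t^{1/(\alpha+2m)}$.
\end{proof}

Let $Z$ be a connected closed complex submanifold of $\B$ such that $Z^*:=Z\cap\frac12\overline\B$ is non-empty. For a psh function $v\not\equiv-\infty$ on $Z$ which is bounded above, define the \emph{doubling index}
$$N(v):=\sup_Zv-\sup_{Z^*}v.$$
Given $\gamma>0$ and $L\ge1$, a point $x\in Z^*$ is \emph{$(\gamma,L)$-good} for $v$ if
\begin{equation}\label{eq:good}
\sup_Zv-\sup_{Z\cap B(x,e^{-t})}v\le(L+\gamma t)N(v)\qquad\text{for all }t\ge0.
\end{equation}
The other points of $Z^*$ are \emph{$(\gamma,L)$-bad}.

\begin{lemma}\label{lem:siu}
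Let $\nu$ be a finite measure on $Z^*$ that vanishes on the proper analytic subsets of $Z$, and let $\gamma>0$. There is $L\ge 1$ such that, for every $v$ as above, the $1/L$-neighbourhood of the set of $(\gamma,L)$-bad points has $\nu$-measure at most $1/10$.
\end{lemma}

\begin{proof}
Suppose that for each integer $L$ the conclusion fails for some $v_L$. Then $v_L$ is not constant, so $N(v_L)>0$ by the maximum principle. Normalize so that $\sup_Zv_L=0$ and $\sup_{Z^*}v_L=-1$. Since $Z$ is connected, a subsequence converges in $L^1_{\rm loc}(Z)$ to a psh function $v\not\equiv-\infty$. We work along this subsequence.

By Siu's theorem \cite{Siu74}, the points where the Lelong number of $v$ is at least $\gamma$ form a proper analytic subset $A$ of $Z$. Choose $\delta>0$ so that the $2\delta$-neighbourhood of $A\cap Z^*$ has measure at most $1/10$. Let $K$ be the compact set of points of $Z^*$ at distance at least $\delta$ from $A\cap Z^*$.

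Fix $x_0\in K$ and a chart of $Z$ at $x_0$. For some small $r$, we have $\sup_{B(x_0,er)}v-\sup_{B(x_0,r)}v<\gamma$. By continuity, the same inequality holds for $v_L$ and all centres $x$ near $x_0$ when $L$ is large. Convexity then gives $\sup_{B(x,re^{-t})}v_L\ge-C-\gamma t$ for $t\ge0$, with $C$ independent of $x$ and $L$. Covering $K$ by finitely many such neighbourhoods, we find that all points of $K$ are $(\gamma,L)$-good for $v_L$ when $L$ is large. For $L>1/\delta$ this contradicts the choice of $v_L$.
\end{proof}

The following lemma is the source of the exponential rate. Nothing is assumed about the indices at which \eqref{eq:drop} fails.

\begin{lemma}\label{lem:sequence}
Let $L\ge1$ and let $(s_j)_{j\ge n_0}$, $n_0\ge1$, be a non-increasing sequence with $|s_j|\le Cj$. Suppose that at least $n/4$ indices $j\in[n_0,n)$ satisfy
\begin{equation}\label{eq:drop}
s_j-s_{j+i}\le(L+i/20)(s_j-s_{j+1})\qquad\text{for all }i\ge1.
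\end{equation}
Then $s_n-s_{n+1}\le C'e^{-n/(40L)}$, where $C'$ depends only on $C$, $L$ and $n_0$.
\end{lemma}

\begin{proof}
Set $\varepsilon:=1/(20L)$, $a_j:=s_j-s_{j+1}$, and
$$w_j:=\sum_{i\ge0}(1-\varepsilon)^ia_{j+i}=\varepsilon\sum_{i\ge1}(1-\varepsilon)^{i-1}(s_j-s_{j+i}).$$
Then $w_{n_0}\le C'$ and $(1-\varepsilon)w_{j+1}=w_j-a_j$. In particular, $w_{j+1}\le e^{2\varepsilon}w_j$ for every $j$. If $j$ satisfies \eqref{eq:drop}, then $w_j\le(L+\frac1{20\varepsilon})a_j=a_j/(10\varepsilon)$, and hence $w_{j+1}\le e^{2\varepsilon-10\varepsilon}w_j$. Therefore $a_n\le w_n\le e^{2\varepsilon n-10\varepsilon n/4}w_{n_0}\le C'e^{-\varepsilon n/2}$.
\end{proof}

\subsection{Inverse branches and conditional measures}\label{subsec:boxes}
A \emph{stationary system} on $\B$ consists of the following data. First, an invertible ergodic transformation $\sigma$ of a standard probability space $(\Omega,P)$. Second, a countably generated $\sigma$-algebra $\Fc_0$ such that $\Fc_n:=\sigma^{-n}\Fc_0$ increases with $n$. Third, $\Fc_n$-measurable random injective holomorphic maps $g_n=g_0\circ\sigma^n$ from $\B$ to $\frac12\B$ such that
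$$\Lip(g_n)\le1/2\qquad\text{and}\qquad\|(Dg_n)^{-1}\|\le e^{\ell_n-1},$$
where $\ell_n=\ell_0\circ\sigma^n$ is integrable. We set $G_n:=g_1\circ\dots\circ g_n$. There is a unique sequence of random points $z_n\in\frac12\B$ with $g_n(z_n)=z_{n-1}$. The bound on $(Dg_n)^{-1}$ gives
\begin{equation}\label{eq:inner}
g_{j+1}\circ\dots\circ g_{j+i}(\B)\supset B\bigl(z_j,e^{-(\ell_{j+1}+\dots+\ell_{j+i})}\bigr)\qquad (i\ge1).
\end{equation}

We now attach such a system to $\mu$. If $\mu$ is atomic or has no positive exponent, then $m(\mu)=h_\mu(F)=0$ and our statements are trivial. So assume that $\mu$ has no atom and has $q\ge1$ positive exponents. Let $(\widehat X,\widehat F,\widehat\mu)$ be the natural extension, whose points are the orbits $\hat x=(x_j)_{j\in\mathbb Z}$. The \emph{unstable manifold} of $\hat x$ consists of the orbits $\hat y$ for which $\dist(x_{-n},y_{-n})\to0$ exponentially fast.

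We use the following facts from Pesin theory; see \cite{LS82,LY85} for automorphisms and \cite[Chapters V, VII and IX]{QXZ09} for endomorphisms. Almost every unstable manifold is a complex manifold of dimension $q$. There are $\lambda>0$ and compact \emph{Pesin sets} of measure close to one with the following property. Each point of a Pesin set has a neighbourhood in its unstable manifold that projects biholomorphically onto an embedded disc of $X$. These discs have uniform size and vary continuously, and on them the maps $y_0\mapsto y_{-n}$ have Lipschitz constants $O(e^{-\lambda n})$.

The \emph{unstable conditional measures} $\mu^u_{\hat x}$ are the conditional measures of $\widehat\mu$ for a measurable partition whose atom at almost every point is a neighbourhood of that point in its unstable manifold. Two such partitions give measures that are proportional near almost every point. Let $B^u_t(\hat x,\varepsilon)$ be the Bowen ball of length $t$ and radius $\varepsilon$ for the distance along unstable manifolds. The Ledrappier--Young theorem says that, almost everywhere,
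\begin{equation}\label{eq:LY}
\lim_{\varepsilon\to0}\liminf_{t\to\infty}-\frac1t\log\mu^u_{\hat x}\bigl(B^u_t(\hat x,\varepsilon)\bigr)=h_\mu(F).
\end{equation}

The next lemma is a form of the construction of Ledrappier and Strelcyn \cite{LS82}.

\begin{lemma}\label{lem:box}
Let $\widehat\mu(\widehat A)>0$. There are a Borel set $\Omega\subset\widehat X$ with $\widehat\mu(\Omega\cap\widehat A)>0$ and local coordinates $(z,w)\in\C^q\times\C^{k-q}$ on $X$ with the following property. Let $\sigma$ be the first return map to $\Omega$, let $t_n$ be the $n$-th return time, and set $r_n:=t_n-t_{n-1}$. Then $\sigma$, with the normalized restriction $P$ of $\widehat\mu$, carries a stationary system such that:
\begin{enumerate}
\item There are maps $\Phi_n=\Phi_0\circ\sigma^n\colon2\B\to X$, parametrizing pieces of unstable manifolds as $1$-Lipschitz graphs over the coordinate $z$, with $\Phi_0(z_0)=x_0$. The maps $g_n$ extend to $2\B\to\frac13\B$, and
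$$F^{t_n}\circ\Phi_0\circ G_n=\Phi_n,\qquad\Lip(F^j\circ\Phi_0\circ G_n)\le Ce^{-\lambda(t_n-j)}\quad(0\le j\le t_n).$$
\item $\Fc_n$ is generated by $(\Phi_j,g_j,r_j)_{j\le n}$, and $\ell_n=C_0r_n$, where $C_0$ is any sufficiently large constant.
\item The conditional measures of $P$ given $\Fc_0$ are unstable conditional measures.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a Pesin set $R\subset\widehat A$ of positive measure and a point $\hat x^*$ in the support of $\widehat\mu|_R$ such that $x_0^*$ is not periodic. Choose coordinates centred at $x_0^*$ in which its unstable disc is tangent to $\{w=0\}$, and dilate them by a large factor. For $\hat x\in R$ close to $\hat x^*$, the unstable disc contains a $1$-Lipschitz graph over $2\B$. We call its lift to $\widehat X$ a \emph{plaque}. By analytic continuation, two plaques are equal or disjoint. By Fubini's theorem, we can choose $\varrho\in(\frac18,\frac14)$ such that $\log\bigl||z|-\varrho\bigr|$ is $\mu$-integrable near $x_0^*$. Let $\Omega$ be the union of the parts of the plaques lying over $\varrho\B$.

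The projection of $\Omega$ lies in a small neighbourhood of a non-periodic point, so all return times are as large as we wish. If $\hat x$ and $\widehat F^r\hat x$ are in $\Omega$, it follows that $\widehat F^{-r}$ maps the plaque of $\widehat F^r\hat x$ into the plaque of $\hat x$, with Lipschitz constant at most $1/100$ in the coordinate $z$. This defines $g_n$ and proves (i). We take (ii) as a definition. The bound on $(Dg_n)^{-1}$ holds because $g_n^{-1}=\pr\circ F^{r_n}\circ\Phi_{n-1}$, where $\pr(z,w):=z$. The integrability of $\ell_0$ is Kac's lemma.

Each atom of $\Fc_0$ lies in a plaque. By the Borel--Cantelli lemma, for almost every $\hat x\in\Omega$ there is $c>0$ such that $x_{-n}$ is at distance at least $ce^{-\lambda n}$ from $\{|z|=\varrho\}$ for all $n\ge0$. Hence all points close to $\hat x$ in its plaque have visited $\Omega$ at the same past times as $\hat x$, and in the same plaques. The atom of $\hat x$ is thus a neighbourhood of $\hat x$ in its plaque, which proves (iii).
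\end{proof}

\section{A renormalization criterion}\label{sec:criterion}
The following result concerns an arbitrary stationary system. The maps $g_n$ may be non-conformal, and their images may overlap.

\begin{theorem}\label{thm:criterion}
For every stationary system on $\B\subset\C^q$, there are $\beta>0$, an integer $m$, and connected closed $m$-dimensional submanifolds $Z_n=Z_0\circ\sigma^n$ of $\B$ containing $z_n$, such that the following hold.
\begin{enumerate}
\item We have $g_n(Z_n)\subset Z_{n-1}$, and $Z_0$ takes countably many values on almost every atom of $\Fc_0$.
\item For every $\theta>0$ there is a set $\Omega_\theta$ with $P(\Omega_\theta)>1-\theta$ such that, for almost every conditional probability $P'$ of $P$ given $\Fc_0$ and $Z_0$, the measure $(z_0)_*(\one_{\Omega_\theta}P')$ is $\beta$-H\"older on $Z_0$. If $m=q$, the constants in \eqref{eq:holder} do not depend on $P'$; in particular $(z_0)_*(\one_{\Omega_\theta}P)$ is $\beta$-H\"older on $\B$.
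\item Suppose that $\ell_0$ is bounded, and that the conditional laws of $z_0$ given $\Fc_0$ are dominated by a single finite measure that vanishes on the proper analytic subsets of $\B$. Then $m=q$ and one can take $\Omega_\theta=\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\nu_n$ be the conditional law of $z_n$ given $\Fc_n$.

\smallskip
\noindent{\bf Step 1. Construction of the submanifolds.}
Let $m$ be the least integer such that, with positive probability, $\nu_0$ gives mass to a closed analytic subset of $\B$ of dimension $m$. Almost surely, any two distinct irreducible $m$-dimensional subsets then meet in a $\nu_0$-null set. So those of positive mass form a countable family $\mathcal Z_0$. By the Lusin--Novikov theorem, applied in the space of analytic cycles, this family can be enumerated $\Fc_0$-measurably. Set $\mathcal Z_n:=\mathcal Z_0\circ\sigma^n$.

If $z_0\in Z\in\mathcal Z_0$, then $z_1$ lies in an irreducible component of $g_1^{-1}(Z)$. These components, for $Z\in\mathcal Z_0$, form a countable $\Fc_1$-measurable family. Almost surely, $z_1$ avoids those of zero $\nu_1$-mass. The event that $z_0$ lies in a member of $\mathcal Z_0$ is therefore contained in its preimage under $\sigma$, up to a null set. By ergodicity it has probability one.

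Let $Z_n$ be the almost surely unique member of $\mathcal Z_n$ containing $z_n$. The same argument shows that $Z_n$ is an irreducible component of $G_n^{-1}(Z_0)$. By minimality of $m$, the point $z_0$ is a smooth point of $Z_0$. Since $G_n(\B)$ shrinks to $z_0$, the set $Z_n$ is smooth for all large $n$. By stationarity, $Z_0$ is almost surely smooth. This gives (i). If $m=0$ there is nothing more to prove, so we assume that $m\ge1$.

From now on, we replace $\Fc_n$ by the $\sigma$-algebra generated by $\Fc_n$ and $Z_n$. The sequence still increases, because $Z_{n-1}$ is the only member of $\mathcal Z_{n-1}$ that contains $g_n(Z_n)$. The new conditional law $\nu_n$ is the normalized restriction of the old one to $Z_n$. It vanishes on the proper analytic subsets of $Z_n$.

\smallskip
\noindent{\bf Step 2. Most times are good.}
For $\Lambda>\int\ell_0\,dP$, call an index $j$ \emph{regular} if $\ell_{j+1}+\dots+\ell_{j+i}\le\Lambda i$ for all $i\ge1$, and $Z_j\cap B(z_j,\rho)$ is connected for all $\rho\le e^{-\Lambda}$. By Birkhoff's theorem, we can fix $\Lambda$ so that $0$ is regular with probability larger than $9/10$. For regular $j$, the inclusion \eqref{eq:inner} gives
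\begin{equation}\label{eq:regular}
g_{j+1}\circ\dots\circ g_{j+i}(Z_{j+i})\supset Z_j\cap B(z_j,e^{-\Lambda i})\qquad\text{for all } i\ge1.
\end{equation}

Set $\gamma:=1/(20\Lambda)$. For given $L$, the condition that the conclusion of Lemma \ref{lem:siu} holds for $(Z_0,\nu_0)$ is coanalytic, hence measurable. We can therefore fix $L$ and an event $\mathcal A\in\Fc_0$ with $P(\mathcal A)>9/10$ on which it holds. The words good and bad will refer to these values of $\gamma$ and $L$.

By Birkhoff's and Egorov's theorems, there are $n_\theta$ and a set $\Omega_\theta$ with $P(\Omega_\theta)>1-\theta$ on which the following hold for every $n\ge n_\theta$. Among the indices $0\le j<n$, at most $n/10$ are not regular, and at most $n/10$ are such that $\sigma^{-j}\mathcal A$ does not occur. Moreover,
\begin{equation}\label{eq:start}
G_n(Z_n)\supset Z_0\cap B(z_0,e^{-\Lambda n}).
\end{equation}
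Under the assumptions of (iii), we have $Z_0=\B$, every index is regular for large $\Lambda$, and Lemma \ref{lem:siu} applied to the dominating measure gives $\mathcal A=\Omega$. In that case we take $\Omega_\theta=\Omega$.

Fix $P'$. Let $(v_j)_{j\ge0}$ be any sequence such that $v_j$ is an $\Fc_j$-measurable psh function on $Z_j$, bounded above and not identically $-\infty$. Call $j$ \emph{favourable} if it is regular and $v_j$ has no bad point within distance $1/(4L)$ of $z_j$. We claim that, for $n\ge n_\theta$,
\begin{equation}\label{eq:deviation}
P'\bigl(\Omega_\theta\cap\{\text{fewer than $n/2$ indices $0\le j<n$ are favourable}\}\bigr)\le Ce^{-cn},
\end{equation}
where $C,c>0$ depend only on $L$.

Choose $l$ with $2^{-l}\le1/(4L)$. The point $y_j:=g_{j+1}\circ\dots\circ g_{j+l}(0)$ is within $1/(4L)$ of $z_j$. Let $I_j$ be the indicator of the event that $y_j$ is within $1/(2L)$ of a bad point of $v_j$. It is $\Fc_{j+l}$-measurable, and a regular index with $I_j=0$ is favourable. On $\sigma^{-j}\mathcal A$, Lemma \ref{lem:siu} gives $\mathbb E(I_j\mid\Fc_j)\le1/10$. Hence $\sum_{j<n}\mathbb E(I_j\mid\Fc_j)\le n/5$ on $\Omega_\theta$.

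Along each residue class modulo $l$, the variables $I_j-\mathbb E(I_j\mid\Fc_j)$ are bounded martingale differences for $P'$. By Azuma's inequality, their sum over $j<n$ is at most $n/10$ outside a set of probability $Ce^{-cn}$. On the rest of $\Omega_\theta$, at most $3n/10$ indices have $I_j=1$ and at most $n/10$ are not regular. This proves \eqref{eq:deviation}.

\smallskip
\noindent{\bf Step 3. H\"older regularity.}
Under $P'$ the manifold $Z_0$ is fixed. Let $D'\Subset D''\Subset D$ be balls in a chart of $Z_0$, and let $u$ be psh on $D$ with $\|u\|_{L^1(D)}\le1$. Choose $n_0\ge n_\theta$ such that $G_n(Z_n)\subset D''$ whenever $n\ge n_0$ and $z_0\in D'$. Define $v_n:=u\circ G_n$ on $Z_n$ if $G_n(Z_n)\subset D''$, and $v_n:=0$ otherwise. This function is $\Fc_n$-measurable.

We work on $\Omega':=\Omega_\theta\cap\{z_0\in D'\}$ and set $s_n:=\sup_{Z_n}v_n$ for $n\ge n_0$. These numbers have three properties.
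\begin{enumerate}[label=\textup{(\alph*)}]
\item $s_n$ decreases to $u(z_0)$, and $s_n-s_{n+1}\ge N(v_n)$. This follows from the upper semicontinuity of $u$ and the inclusion $g_{n+1}(Z_{n+1})\subset Z_n^*$.
\item $s_n$ is at least the supremum of $u$ on $Z_0\cap B(z_0,e^{-\Lambda n})$, by \eqref{eq:start}. In particular $|s_n|\le Cn$, by \eqref{eq:linear}.
\item If $j$ is regular, $s_{j+i}$ is at least the supremum of $v_j$ on $Z_j\cap B(z_j,e^{-\Lambda i})$, by \eqref{eq:regular}.
\end{enumerate}
If $j\ge n_0$ is favourable, then (c), \eqref{eq:good} and (a) give
$$s_j-s_{j+i}\le(L+\gamma\Lambda i)N(v_j)\le(L+i/20)(s_j-s_{j+1}),$$
which is \eqref{eq:drop}. Let $n\ge4n_0$. Outside the exceptional set in \eqref{eq:deviation}, Lemma \ref{lem:sequence} gives $s_n-s_{n+1}\le Ce^{-n/(40L)}$. On that set we use the bound $s_n-s_{n+1}\le Cn$ from (b). Integrating, and summing over all indices from $n$ on, we obtain
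$$\int_{\Omega'}\bigl(s_n-u(z_0)\bigr)\,dP'\le Ce^{-c'n},$$
where $c'>0$ depends only on $L$, and $C$ does not depend on $u$. By (b), the hypothesis of Lemma \ref{lem:sup} holds for $(z_0)_*(\one_{\Omega'}P')$ with $\alpha=c'/\Lambda$. This exponent is independent of $\theta$, $P'$, $D$ and $D'$. If $m=q$, then $Z_0=\B$ and none of the constants depends on $P'$. The proof is complete.
\end{proof}

\section{Applications of the renormalization criterion}\label{sec:applications}

\subsection{Conditional measures and entropy}
We use the stationary system given by Lemma \ref{lem:box}.

\begin{proof}[Proof of Theorem \ref{thm:leafwise} and Corollary \ref{cor:poles}]
Apply Theorem \ref{thm:criterion} along a sequence $\theta\to0$. It shows that the conditional measures on $\Omega$ are countable sums of $\beta$-H\"older measures on submanifolds of dimension $m$. Almost every orbit visits $\Omega$. Moreover, $\widehat F$ maps unstable manifolds biholomorphically to unstable manifolds, and conditional measures to conditional measures. Hence the same description holds almost everywhere. A H\"older measure vanishes on submanifolds of smaller dimension, so $m=m(\mu)$.

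Assume now that $X=\PP^k$, and let $\omega$ be the Fubini--Study form. Fix $h<h_\mu(F)$. By \eqref{eq:LY}, there are $\varepsilon>0$, a conditional probability $P'$ as in Theorem \ref{thm:criterion}, and a set $S$ with $P'(S)>0$ such that $P'(B^u_t(\hat x,\varepsilon))\le Ce^{-ht}$ for all $\hat x\in S$ and all $t$.

Under $P'$, both $\Phi_0$ and $Z_0$ are fixed. Let $\mathcal G_t$ be the set of maps $G_n$ that occur with $t_n=t$. They are inverse branches of $\pr\circ F^t\circ\Phi_0$ over $\B$, so distinct ones have disjoint images. For each of them, $F^t\circ\Phi_0$ maps $G_n(Z_n)\subset Z_0^*$ onto $\Phi_n(Z_n)$. The volume of this last set is bounded below, by Lelong's inequality. Therefore
$$\#\mathcal G_t\le C\int_{\Phi_0(Z_0^*)}(F^t)^*\omega^m\le Cd^{mt}.$$
The second bound is the Chern--Levine--Nirenberg inequality, since the forms $d^{-t}(F^t)^*\omega$ have uniformly bounded local potentials.

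By Lemma \ref{lem:box}(i), each set $\Phi_0(G_n(\B))$ is covered by a bounded number of sets of diameter less than $\varepsilon$ for the unstable Bowen distance of length $t$. It follows that $P'(S\cap\widehat F^{-t}\Omega)\le Cd^{mt}e^{-ht}$. Almost every point of $S$ returns to $\Omega$ infinitely often, so these numbers are not summable. Hence $h\le m\log d$, as required.

In the situation of Corollary \ref{cor:poles}, we thus have $m\ge p$. The set $\{u=-\infty\}$ has positive mass for a H\"older measure on some $m$-dimensional submanifold of a local unstable manifold. By \eqref{eq:holder} with $v=0$, the function $u$ must be identically $-\infty$ on an open subset of this submanifold.
\end{proof}

\subsection{Measures with positive exponents}

\begin{lemma}\label{lem:exhaust}
If $\mu$ dominates a non-zero H\"older measure $\eta$, then $\mu$ is H\"older on large sets.
\end{lemma}

\begin{proof}
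By ergodicity, $\mu$ is absolutely continuous with respect to $\sum_nF^n_*\eta$. As $\mu$ gives no mass to the critical set of $F^n$, each $F^n_*\eta$ is a countable sum of biholomorphic images of compactly supported restrictions of $\eta$. We obtain countably many measures $\varphi_j\mu$, all H\"older with the same exponent, such that $\sum\varphi_j>0$ almost everywhere. For $J$ large, $\sum_{j\le J}\varphi_j\ge1/J$ on a compact set of measure larger than $1-\theta$. The restriction of $\mu$ to this set is H\"older.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $q=k$, and all maps $\Phi_n$ are equal to a fixed chart, which we omit from the notation. If (i) holds, then $m=k$, and (ii) follows from Theorem \ref{thm:criterion}(ii) and Lemma \ref{lem:exhaust}.

To deduce (iii) from (ii), apply \eqref{eq:holder} to $u=\log|h|$ and $v=\max(u,1+\log\varepsilon)$. We have $v-u\ge1$ on $\{|h|\le\varepsilon\}$. Since a small negative power of $|h|$ is locally integrable, $\|u-v\|_{L^1}$ is bounded by a positive power of $\varepsilon$.

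Finally, assume that (iii) holds and that $m<k$. Apply Lemma \ref{lem:box} with $\widehat A=\{x_0\in A\}$, and set $\Omega_A:=\Omega\cap\widehat A$. The inverse branches of $F^r$ on $\B$ have disjoint images, each containing a ball of radius at least $e^{-Cr}$. So there are at most $e^{C'r}$ of them. Since $r_0$ is integrable, the countably valued process $(r_n,g_n)$ has finite one-symbol entropy. Its past is $\Fc_0$.

Let $C_n$ be the cylinder determined by $(r_j,g_j)_{1\le j\le n}$. Both $-\frac1n\log P(C_n)$ and $-\frac1n\log P(C_n\mid\Fc_0)$ converge almost surely to the entropy of the process. The first convergence is the Shannon--McMillan--Breiman theorem \cite{Chu61}, and the second is Birkhoff's theorem. Since $\Omega_A$ is determined by $(g_j)_{j\ge1}$, we also have $P(\Omega_A\cap C_n)/P(C_n)\to1$ almost surely on $\Omega_A$. Thus, almost surely on $\Omega_A$ and for every $\delta>0$,
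\begin{equation}\label{eq:smb}
P(\Omega_A\cap C_n)\ge e^{-\delta n}P(C_n\mid\Fc_0)\qquad\text{for all large }n.
\end{equation}

By Theorem \ref{thm:criterion}(i), we can fix a typical conditional probability $P_0$ given $\Fc_0$ and a holomorphic function $h\not\equiv0$ on $\B$ such that $a:=P_0(\Omega_A\cap\{h(z_0)=0\})>0$. Let $U_n$ be the union of the cylinders $C$ of length $n$ that meet $\{h(z_0)=0\}$ and satisfy $P(\Omega_A\cap C)\ge e^{-\delta n}P_0(C)$. By \eqref{eq:smb}, we have $P_0(U_n)\ge a/2$ for large $n$. Hence $P(\Omega_A\cap U_n)\ge ae^{-\delta n}/2$. On $U_n$ we have $|h(z_0)|\le C2^{-n}$. As $\delta$ is arbitrary, this contradicts (iii).
\end{proof}

\subsection{Gibbs measures}
\begin{proof}[Proof of Theorem \ref{thm:repeller}]
We first construct a stationary system. For a repeller, replace the map by an iterate whose inverse branches contract by a factor $1/100$ on balls of a fixed radius. Take a Markov partition $(R_a)$ of much smaller diameter; see \cite{PU10}. For an attractor, replace the maps by their compositions $f_a$ of a fixed large length, and set $R_a:=f_a(K)$. In both cases, choose small charts $\Phi_a$ of equal size, defined on $\B$, with $R_a=\Phi_a(K_a)$ and $K_a\subset\frac14\B$. Each admissible transition $ab$ gives an injective contraction $g_{ab}\colon\B\to\frac12\B$ with $g_{ab}(K_b)\subset K_a$.

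Extend the Gibbs measure to the two-sided shift, with coordinates $(a_n)$. Set $g_n:=g_{a_{n-1}a_n}$ and let $\Fc_n$ be generated by $(a_j)_{j\le n}$. Let $\nu_a$ be the law of $z_0$ given $a_0=a$; its support is $K_a$. By the Gibbs property, the conditional law of $z_n$ given $\Fc_n$ lies between $C^{-1}\nu_{a_n}$ and $C\nu_{a_n}$. If all the $\nu_a$ vanish on proper analytic subsets, Theorem \ref{thm:criterion}(iii) shows that they are H\"older. So is the Gibbs measure, which is a finite combination of the measures $(\Phi_a)_*\nu_a$.

Otherwise, $P(h(z_0)=0)>0$ for some holomorphic $h\not\equiv0$ on $\B$. Almost surely on this event, its conditional probability given $\Fc_n$ tends to one. We can thus fix a sequence $(a_n)$ such that $\nu_{a_n}(\{h\circ G_n\ne0\})\to0$. Set $s_n:=\sup_\B\log|h\circ G_n|$. By \eqref{eq:linear} and \eqref{eq:inner}, we have $|s_n|\le Cn$. Hence $N(\log|h\circ G_n|)\le s_n-s_{n+1}$ is bounded along a subsequence. Along a further subsequence, $a_n$ is a fixed symbol $b$ and $e^{-s_n}h\circ G_n$ converges to a holomorphic function $h_\infty$. The bound on the doubling index gives $h_\infty\not\equiv0$. We have $\int|h_\infty|\,d\nu_b=0$, so $h_\infty$ vanishes on $K_b$. Each $K_a$ is mapped into $K_b$ by an admissible composition, and therefore lies in a hypersurface too. This is the first alternative.
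\end{proof}

\subsection{Very general endomorphisms of the plane}
Let $F$ be as in Theorem \ref{thm:generic} and let $\Bbbk$ be the field generated by its coefficients. We use two results of Fakhruddin \cite[Theorem 1.2 and Section 3]{Fak14}: the map $F$ has no periodic algebraic curve, and the absolute Galois group of $\Bbbk$ acts transitively on the periodic points of each exact period.

\begin{lemma}\label{lem:degree}
For $N$ large and $x$ of exact period $N$, each eigenvalue of $DF^N(x)$ has degree at least $d^N/(2N)$ over $\Bbbk$.
\end{lemma}

\begin{proof}
For general $c$ and large $N$, the polynomial $z^d+c$ has at least $d^N/(2N)$ cycles of exact period $N$. The monodromy in $c$ induces all permutations of these cycles \cite{Bou92,LS94}. So if two of them had identically equal multipliers, all of them would. This is not so, because for some $c$ exactly one of these cycles is superattracting. Fix $c$ for which the multipliers are distinct and different from $1$.

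On the diagonal, the endomorphism $(z^d+c,w^d+c)$ then has at least $d^N/(2N)$ non-degenerate cycles of exact period $N$ with pairwise disjoint spectra. This property persists for nearby maps, some of which have algebraically independent coefficients. It passes to $F$ by a field automorphism of $\C$. By transitivity, each of these spectra contains a conjugate of the given eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Suppose that the first alternative of Theorem \ref{thm:repeller} holds for an infinite repeller. With the notation of its proof, fix a symbol $b$ and identify $\B$ with $\Phi_b(\B)$. The smallest analytic subset $Z$ of $\B$ containing the perfect set $K_b$ is a curve. Every admissible loop at $b$ defines an inverse branch $G$ of an iterate of $F$ with $G(K_b)\subset K_b$, and hence $G(Z)\subset Z$.

Let $\Delta\subset Z$ be a small disc around a point of $K_b$ at which $Z$ is smooth. Take a long initial word of a coding of this point, and complete it to a loop in two different ways with the same length. We obtain two distinct inverse branches $G,G'$ of the same iterate $F^n$, which map $\Delta$ onto disjoint relatively compact subsets of $\Delta$.

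Consider the set of all irreducible germs of analytic curves in $\PP^2$. The normalizations of local curves provide charts which make it a disjoint union of Riemann surfaces, with a natural holomorphic map $\iota$ to $\PP^2$. The finite map $F$ acts holomorphically on it, with fibres of bounded cardinality. Let $\Sigma$ be the component containing $\Delta$. Since $F^n(G(\Delta))=\Delta$, we get a holomorphic map $Q\colon\Sigma\to\Sigma$ with $\iota\circ Q=F^n\circ\iota$. It is not injective and it has a repelling fixed point. By the Schwarz lemma, $\Sigma$ is not hyperbolic. It is not compact either, as $F$ has no periodic curve. So $\Sigma$ is $\C$ or $\C^*$. By Picard's theorem $Q$ is rational. Replacing $n$ by $2n$, and $G,G'$ by their squares, we may assume that $Q$ is a polynomial, of degree $\delta\ge2$.

We claim that $\delta<d^n$. Let $T$ be the Green current of $F$; it has bounded potentials and satisfies $F^*T=dT$. Exhaust $\Sigma$ by discs or annuli $D_j$ such that $Q\colon D_j\to D_{j+1}$ is proper of degree $\delta$. Then
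$$\delta\int_{D_{j+1}}\iota^*T=\int_{D_j}Q^*\iota^*T=d^n\int_{D_j}\iota^*T.$$
If $\delta\ge d^n$, the mass of $\iota^*T$ is finite. Since $T-\omega$ has a bounded potential, the characteristic function of $\iota$ then has logarithmic growth at each puncture. So $\iota$ is rational and its image lies in a periodic algebraic curve, which is impossible.

Let $s$ be a large multiple of $n$ and let $x\in\Delta$ be the fixed point of $G'\circ G^{s-1}$. Its exact period under $F^n$ is $s$. Because $n$ divides $s$, its exact period under $F$ is $ns$. The multiplier $\kappa$ of $Q^s$ at this point is an eigenvalue of $DF^{ns}(x)$. It has degree at most $\delta^s$ over the field $\Bbbk'$ obtained by adjoining the coefficients of $Q$ to $\Bbbk$. As $\Bbbk'$ is a finite extension of a purely transcendental extension of $\Bbbk$, the degree of $\kappa$ over $\Bbbk$ is at most $C\delta^s$, with $C$ independent of $s$. Lemma \ref{lem:degree} now gives $d^{ns}/(2ns)\le C\delta^s$, which is false for large $s$.
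\end{proof}

\subsection{Two examples}\label{subsec:examples}
Let $F(z,w)=(z^2,w^2)$. Let $\mu$ be the product of the Lebesgue measure of the unit circle with a non-atomic ergodic measure $\mu_0$ of zero entropy on the circle. Both exponents of $\mu$ are positive, and by Fubini's theorem $\mu$ vanishes on all analytic curves. However, $\mu_0$ has dimension zero, while \eqref{eq:holder} applied to $\log|w-a|$ and its truncations forces the projection of a H\"older measure to have positive dimension. So no non-zero restriction of $\mu$ is H\"older. This shows that Theorem \ref{thm:main}(i) must be stated for the conditional measures.

For $0<|a|<1$, the graph over the unit circle of the Weierstrass function $\sum_{n\ge0}a^nz^{2^n}$ is a repeller of $(z,w)\mapsto(z^2,(w-z)/a)$. By Hadamard's gap theorem, no arc of it lies in an analytic curve. By Theorem \ref{thm:repeller}, this real curve carries a H\"older measure and is not pluripolar.

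\section{Saddle measures in any dimension}\label{sec:saddle}
Theorem \ref{thm:leafwise} gives regularity along the stable and unstable manifolds. To pass to $X$, we need regularity on a family of transversals that fills an open set.

\begin{proof}[Proof of Theorem \ref{thm:saddle}]
\noindent{\bf Step 1. Choice of the transversals.}
Apply Lemma \ref{lem:box} and Theorem \ref{thm:criterion} to $F^{-1}$. We get a set $S$ of positive measure and a $\sigma$-algebra $\Fc^s$ whose atoms lie in stable plaques. The conditional measures, restricted to $S$, are H\"older on these plaques with uniform constants. Apply the same results to $F$, with $\widehat A=S$, and choose $\theta$ such that $\mu(\Omega_\theta\cap S)>0$. By assumption, $Z_n=\B$.

Let $M>1$ bound the Lipschitz constants of $F^{\pm1}$. Decrease $\lambda$ so that it is smaller than the absolute values of all exponents. Fix $\delta<1/10$ with $M^{2\delta}<e^{\lambda/4}$, and then $\varepsilon$ much smaller than $\delta\lambda$. We use holomorphic Lyapunov charts whose sizes and distortions change by at most a factor $e^{\varepsilon}$ at each step of an orbit \cite{KM95}. The graph transform has the following standard property. Let $\Delta$ be a horizontal disc in the chart at $x$, and consider its points that stay in the successive charts for $s$ steps. They are mapped by $F^s$ onto a horizontal disc $\Delta^{(s)}$ in the chart at $F^sx$, at vertical distance $O(e^{-\lambda s})$ from the local unstable manifold.

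Choose a compact set $R\subset\Omega_\theta\cap S$ of positive measure and small diameter, on which the charts are continuous and $t_n/n$ converges uniformly. A small neighbourhood $U_0$ of $R$ is foliated by parallel $q$-dimensional discs $\Delta_b$ that extend to horizontal discs in the charts at all points of $R$. For $x\in R$, let $h_b(x)$ be the intersection of $\Delta_b$ with the local stable manifold of $x$. Then
\begin{equation}\label{eq:stable}
\dist(F^jh_b(x),F^jx)\le\delta_0e^{-\lambda j}\qquad(j\ge0),
\end{equation}
where $\delta_0$ can be made arbitrarily small by shrinking $R$ and $U_0$.

\smallskip
\noindent{\bf Step 2. The measures $(h_b)_*(\one_R\mu)$ are H\"older on $\Delta_b$, uniformly in $b$.}
Fix $b$, a point $x\in R$ and a large $n$. Set $s:=\lfloor(1-\delta)t_n\rfloor$. By Lemma \ref{lem:box}(i), for $j\le s$ the set $F^j\Phi_0G_n(2\B)$ has diameter $O(e^{-\delta\lambda t_n})$, which is much smaller than the chart at $F^jx$. Let $\pi$ be the vertical projection from the local unstable manifold of $F^sx$ to $\Delta_b^{(s)}$. For $n'\in\{n,n+1\}$, define
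$$H_{n'}:=F^{-s}\circ\pi\circ F^s\circ\Phi_0\circ G_{n'}\colon2\B\to\Delta_b.$$
Since $t_{n'}-s\le2\delta t_n$, the map $F^{t_{n'}}\circ H_{n'}$ is within $O(M^{2\delta t_n}e^{-\lambda s})=O(e^{-\lambda t_n/2})$ of $\Phi_{n'}$. After a reparametrization close to the identity, $H_{n'}$ therefore gives an inverse branch $\Theta_{n'}\colon\B\to\Delta_b$ of $\pr\circ F^{t_{n'}}|_{\Delta_b}$.

Let $y\in R$ lie in the same atom of $\Fc_{n'}$ as $x$. By the diameter bound above and \eqref{eq:stable}, the orbit of $h_b(y)$ stays in the charts along the orbit of $x$ for $s$ steps. So $F^sh_b(y)=\pi(y')$, where $y'$ is a point of the unstable manifold within $O(e^{-(\lambda-2\varepsilon)s})$ of $F^sy$. Applying $F^{t_{n'}-s}$, we find that $h_b(y)=\Theta_{n'}(\tilde z_{n'})$, where $\tilde z_{n'}$ is exponentially close to $z_{n'}(y)$.

An inverse branch is determined by one point of its image. Hence $\Theta_{n'}$ does not depend on the choice of $s$, and depends on $x\in R$ only through its atom of $\Fc_{n'}$. Moreover, $H_{n+1}=H_n\circ g_{n+1}$ and $g_{n+1}(2\B)\subset\frac13\B$. Thus $\tilde g_{n+1}:=\Theta_n^{-1}\circ\Theta_{n+1}$ maps $\B$ into $\frac12\B$. Its inverse is $\pr\circ F^{r_{n+1}}\circ(F^{t_n}\circ\Theta_n)$, so $\|(D\tilde g_{n+1})^{-1}\|\le e^{\ell_{n+1}-1}$, provided that $C_0$ in Lemma \ref{lem:box} was taken large enough. For the same reason, $\Theta_n(\B)$ contains the ball of radius $e^{-\Lambda n}$ around $h_b(x)$. Its diameter tends to zero.

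We can now repeat Step 3 of the proof of Theorem \ref{thm:criterion}. For $u$ psh on a ball $D\subset\Delta_b$, set $v_n:=u\circ\Theta_n$ on the atoms of $\Fc_n$ where $\Theta_n$ is defined and has image in $D''$, and $v_n:=0$ elsewhere. Estimate \eqref{eq:deviation} was proved for arbitrary adapted sequences, so it applies. On $R\cap h_b^{-1}(D')$, properties (a)--(c) hold with $h_b(x)$ in place of $z_0$ and $\tilde z_j$ in place of $z_j$. For large favourable $j$, the point $\tilde z_j$ is good for $v_j$, because $|\tilde z_j-z_j|<1/(4L)$. The rest of the argument is unchanged, and its constants do not depend on $b$.

\smallskip
\noindent{\bf Step 3. Conclusion.}
Choose $c>0$ such that $R':=R\cap\{\mu(R\mid\Fc^s)\ge c\}$ has positive measure. Let $\beta$ be a common exponent for the estimates of Steps 1 and 2. Let $U'\Subset U''\Subset U\subset U_0$, and let $u,v$ be psh on $U$ with $\|u\|_{L^1(U)}+\|v\|_{L^1(U)}=1$. Denote by $J(x)$ and $J'(x)$ the integrals of $|u-v|$ and of $|u|+|v|$ over the part of the stable plaque of $x$ lying in $U''$. By Fubini's theorem, Step 2 and H\"older's inequality in the variable $b$,
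$$\int_RJ\,d\mu\le C\int\Bigl(\int_{R\cap h_b^{-1}(U'')}|u-v|\circ h_b\,d\mu\Bigr)db\le C\|u-v\|_{L^1(U)}^\beta.$$
In the same way, $\int_RJ'\,d\mu\le C$. The functions $J$ and $J'$ are constant on the atoms of $\Fc^s$. The estimate along stable plaques therefore gives
$$\int_{R'\cap U'}|u-v|\,d\mu\le\frac Cc\int_RJ^\beta J'^{\,1-\beta}\,d\mu\le C'\|u-v\|_{L^1(U)}^{\beta^2}.$$
Hence $\one_{R'}\mu$ is H\"older, and Lemma \ref{lem:exhaust} completes the proof.
\end{proof}

\begin{thebibliography}{QXZ09}

\bibitem[BH26]{BH26}
F.~Bianchi and Y.~M. He, \emph{Large entropy implies H\"older regularity on large sets}, 2026, arXiv:2611.23490.

\bibitem[Bou92]{Bou92}
T.~Bousch, \emph{Sur quelques probl\`emes de dynamique holomorphe}, Ph.D. thesis, Universit\'e Paris-Sud, 1992.

\bibitem[Chu61]{Chu61}
K.~L. Chung, \emph{A note on the ergodic theorem of information theory}, Ann. Math. Statist. \textbf{32} (1961), 612--614.

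\bibitem[DF82]{DF82}
K.~Diederich and J.~E. Forn{\ae}ss, \emph{A smooth curve in $\C^2$ which is not a pluripolar set}, Duke Math. J. \textbf{49} (1982), 931--936.

\bibitem[DN14]{DN14}
T.-C. Dinh and V.-A. Nguy\^en, \emph{Characterization of Monge--Amp\`ere measures with H\"older continuous potentials}, J. Funct. Anal. \textbf{266} (2014), 67--84.

\bibitem[DS10]{DS10}
T.-C. Dinh and N.~Sibony, \emph{Dynamics in several complex variables: endomorphisms of projective spaces and polynomial-like mappings}, Lecture Notes in Math., vol. 1998, Springer, 2010, pp.~165--294.

\bibitem[dT08]{dT08}
H.~de Th\'elin, \emph{Sur les exposants de Lyapounov des applications m\'eromorphes}, Invent. Math. \textbf{172} (2008), 89--116.

\bibitem[dTV15]{dTV15}
H.~de Th\'elin and G.~Vigny, \emph{On the measures of large entropy on a positive closed current}, Math. Z. \textbf{280} (2015), 919--944.

\bibitem[Dup12]{Dup12}
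C.~Dupont, \emph{Large entropy measures for endomorphisms of $\mathbb{CP}^k$}, Israel J. Math. \textbf{192} (2012), 505--533.

\bibitem[Fak14]{Fak14}
N.~Fakhruddin, \emph{The algebraic dynamics of generic endomorphisms of $\PP^n$}, Algebra Number Theory \textbf{8} (2014), 587--608.

\bibitem[Ino11]{Ino11}
H.~Inou, \emph{Extending local analytic conjugacies}, Trans. Amer. Math. Soc. \textbf{363} (2011), 331--343.

\bibitem[KLW04]{KLW04}
D.~Kleinbock, E.~Lindenstrauss, and B.~Weiss, \emph{On fractal measures and Diophantine approximation}, Selecta Math. (N.S.) \textbf{10} (2004), 479--523.

\bibitem[KM95]{KM95}
A.~Katok and L.~Mendoza, \emph{Dynamical systems with nonuniformly hyperbolic behavior}, supplement to A.~Katok and B.~Hasselblatt, Introduction to the Modern Theory of Dynamical Systems, Cambridge University Press, 1995.

\bibitem[LM18]{LM18}
A.~Logunov and E.~Malinnikova, \emph{Quantitative propagation of smallness for solutions of elliptic equations}, Proceedings of the ICM (Rio de Janeiro, 2018), vol.~III, World Scientific, 2018.

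\bibitem[LS82]{LS82}
F.~Ledrappier and J.-M. Strelcyn, \emph{A proof of the estimation from below in Pesin's entropy formula}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 203--219.

\bibitem[LS94]{LS94}
E.~Lau and D.~Schleicher, \emph{Internal addresses in the Mandelbrot set and irreducibility of polynomials}, Stony Brook IMS preprint 1994/19.

\bibitem[LY85]{LY85}
F.~Ledrappier and L.-S. Young, \emph{The metric entropy of diffeomorphisms, I and II}, Ann. of Math. (2) \textbf{122} (1985), 509--574.

\bibitem[PU10]{PU10}
F.~Przytycki and M.~Urba\'nski, \emph{Conformal fractals: ergodic theory methods}, London Math. Soc. Lecture Note Ser., vol. 371, Cambridge University Press, 2010.

\bibitem[QXZ09]{QXZ09}
M.~Qian, J.-S. Xie, and S.~Zhu, \emph{Smooth ergodic theory for endomorphisms}, Lecture Notes in Math., vol. 1978, Springer, 2009.

\bibitem[Siu74]{Siu74}
Y.-T. Siu, \emph{Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. \textbf{27} (1974), 53--156.

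\bibitem[Urb05]{Urb05}
M.~Urba\'nski, \emph{Diophantine approximation and self-conformal measures}, J. Number Theory \textbf{110} (2005), 219--235.

\end{thebibliography}

\end{document}
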